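\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, hyperref}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\alb}{\operatorname{alb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Gromov width with a torus factor]{The Gromov width of K\"ahler manifolds with a torus factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a compact K\"ahler manifold of maximal Albanese dimension. We show that volume is the only
obstruction to symplectic ball packings of $Y\times T$ when $T$ is a two-torus of large area, and also
when $T$ is any irrational linear torus of dimension at least four. For a class of uniruled manifolds
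$Y$ and a large two-torus, the only further obstruction is the area of a minimal curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $B^{2n}(a)=\{z\in\mathbb C^n:\pi|z|^2\le a\}$ be the closed ball of capacity $a$. For a symplectic
manifold $(X,\omega)$ of dimension $2n$, the Gromov width is the number
$$
w_G(X,\omega):=\sup\{a: B^{2n}(a)\text{ embeds symplectically into }(X,\omega)\}.
$$
Embeddings of compact sets are always defined on a neighbourhood of them. We write
$\Vol(X)=\int_X\omega^n$, so that $\Vol(B^{2n}(a))=a^n$.

Two upper bounds are available for a projective K\"ahler manifold. The first is
$w_G\le\Vol(X)^{1/n}$. The second is due to Bonala and Cupit-Foutou \cite[Theorem 1.1]{BCF}:
\begin{equation}\label{eq:BCF}
w_G(X,\omega)\le \ell(X):=\inf\Big\{\int_C\omega : C\text{ a minimal rational curve of }X\Big\}.
\end{equation}
The basic question is to what extent there are other obstructions. In particular, one would like to know
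whether a K\"ahler manifold which is not uniruled has \emph{unobstructed ball packings}. This means that
every finite disjoint union of closed balls of total volume less than $\Vol(X)$ embeds symplectically
into $X$. It holds for linear tori and for hyperk\"ahler manifolds of maximal holonomy \cite{LMS,EV}.

In this article we answer the question for products of a torus with an arbitrary manifold of
\emph{maximal Albanese dimension}, that is, a compact connected K\"ahler manifold whose Albanese map is an
immersion at some point. Examples are submanifolds of tori, ramified covers of them, and products of
curves of positive genus. Let $T^2(A)$ denote the two-torus of area $A$.

\begin{theorem}\label{thm:large}
Let $(Y,\omega_Y)$ be a compact K\"ahler manifold of complex dimension $m\ge1$ and of maximal Albanese
dimension. There is a number $A_0$ such that $Y\times T^2(A)$ has unobstructed ball packings for every
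$A\ge A_0$. In particular, for these $A$,
$$
w_G\big(Y\times T^2(A)\big)=\big((m+1)\,A\,\Vol(Y)\big)^{1/(m+1)} .
$$
\end{theorem}

The number $A_0$ depends neither on the number of balls nor on their sizes. For large $A$, the balls
obtained are much larger than any ball in $Y$.

A linear symplectic form on $\mathbb R^{2k}/\mathbb Z^{2k}$ is \emph{irrational} if it is not a real
multiple of a rational form. For such tori no condition on the volume is needed, and ellipsoids can be
packed as well.

\begin{theorem}\label{thm:irrational}
Let $(Y,\omega_Y)$ be as in Theorem~\ref{thm:large}, and let $T$ be a torus of real dimension at least
four with an irrational linear symplectic form. Every finite disjoint union of closed ellipsoids of total
volume less than $\Vol(Y\times T)$ embeds symplectically into $Y\times T$.
\end{theorem}

If $Y$ is uniruled, the bound \eqref{eq:BCF} comes into play. The following theorem gives a class of
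manifolds for which this bound and the volume together solve the packing problem.

\begin{theorem}\label{thm:uniruled}
Let $Y$ be a projective manifold of dimension $m$ with $b_1(Y)>0$, and let $\omega_Y$ be a K\"ahler form
in the class of an ample line bundle. Suppose that the connected components of the general fibre of the
Albanese map are flag varieties of positive dimension. There is a number $A_0$ such that, for $A\ge A_0$,
the union $\bigsqcup_{i=1}^r B^{2m+2}(a_i)$ embeds symplectically into $Y\times T^2(A)$ if and only if
$$
\max_i a_i<\ell(Y)\qquad\text{and}\qquad \sum_i a_i^{m+1}<\Vol\big(Y\times T^2(A)\big).
$$
\end{theorem}

This applies to projective bundles over projective manifolds of maximal Albanese dimension. It also
applies to the $m$-th symmetric product of a curve of genus $g$ when $m>g\ge1$.

These results fall short of a full answer to the question. They do not determine the Gromov width of $Y$
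itself, they do not cover rational tori of small volume, and the method gives nothing when $b_1(Y)=0$.

Theorems~\ref{thm:large} and~\ref{thm:uniruled} are proved in Section~\ref{sec:lower}. We follow the
strategy of Latschev, McDuff and Schlenk \cite{LMS} and of Entov and Verbitsky \cite{EV}, which is to
replace the complex structure by a nearby one with fewer subvarieties. Here the new structure is obtained
by twisting the torus with a holomorphic one-form of $Y$. Many subvarieties survive, and we control them
by Lelong's inequality. Theorem~\ref{thm:irrational} is deduced in Section~\ref{sec:irrational}, and
earlier work is discussed in Subsection~\ref{sec:comparison}. Section~\ref{sec:Seshadri} compares the
widths obtained with Seshadri constants.

\section{Lower bounds for the Gromov width of K\"ahler manifolds}\label{sec:lower}

In this section we prove Theorems~\ref{thm:large} and~\ref{thm:uniruled}. The first subsection recalls
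how packings are obtained from classes on a blow-up. The second introduces the twisted complex
structures, and the third contains a multiplicity estimate.

\subsection{Packings and blow-ups}

Let $(X,J)$ be a compact complex manifold of dimension $n$. A closed real two-form $\Omega$ \emph{tames}
$J$ if $\Omega(v,Jv)>0$ for all $v\ne0$; such a form is symplectic. Let
$\Pi:(\widetilde X,\widetilde J)\to (X,J)$ be the blow-up at distinct points $x_1,\dots,x_r$, and let
$e_i\in H^2(\widetilde X,\mathbb R)$ be the class of the exceptional divisor over $x_i$.

The first theorem is due to McDuff and Polterovich \cite[Section 2.1]{MP}. The form used here is in
\cite[Section 8]{EV}.

\begin{theorem}[McDuff--Polterovich]\label{thm:MP}
Let $(X,\omega)$ be a compact connected K\"ahler manifold, and let $J$ be a complex structure of K\"ahler
type on $X$ which is tamed by $\omega$. Let $a_1,\dots,a_r>0$. If the class
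$\Pi^*[\omega]-\sum_i a_ie_i$ contains a form taming $\widetilde J$, then $\bigsqcup_iB^{2n}(a_i)$ embeds
symplectically into $(X,\omega)$.
\end{theorem}

\begin{theorem}[{Demailly--P\u aun \cite[Theorem 0.1]{DP}}]\label{thm:DP}
The K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of real
$(1,1)$-classes $\alpha$ such that $\int_V\alpha^{\dim V}>0$ for every irreducible analytic subset $V$ of
positive dimension.
\end{theorem}

\begin{corollary}\label{cor:DP}
Let $\eta$ be a K\"ahler form on $(X,J)$ and let $c_1,\dots,c_r>0$. Suppose that
\begin{equation}\label{eq:numerical}
\int_V\eta^d>\sum_i c_i^{\,d}\mult_{x_i}V
\end{equation}
for every irreducible analytic subset $V\subset X$ of dimension $d\ge1$. Then
$\Pi^*[\eta]-\sum_ic_ie_i$ is a K\"ahler class.
\end{corollary}

\begin{proof}
Put $\alpha_t=\Pi^*[\eta]-t\sum_ic_ie_i$ for $0<t\le1$. On each exceptional divisor, $\alpha_t$ is a
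positive multiple of the hyperplane class. Every irreducible analytic subset of $\widetilde X$ which is
not contained in an exceptional divisor is the strict transform $\widetilde V$ of some $V\subset X$, and
$$
\int_{\widetilde V}\alpha_t^d=\int_V\eta^d-t^d\sum_ic_i^{\,d}\mult_{x_i}V>0 .
$$
So the path $\alpha_t$ lies in the set described in Theorem~\ref{thm:DP}. Since $\alpha_t$ is K\"ahler
for small $t$, so is $\alpha_1$.
\end{proof}

\subsection{Twisted complex structures}

Let $(Y,\omega_Y)$ be a compact connected K\"ahler manifold of dimension $m$ with $b_1(Y)>0$, and let
$\alb$ be its Albanese map. Write $T^2(A)=E=\mathbb C/\Lambda$, with coordinate $w$ and area form
$\frac i2dw\wedge d\bar w$. Put
$$
X=Y\times E,\qquad \omega=\omega_Y+\tfrac i2\,dw\wedge d\bar w,
$$
and let $\pi:X\to Y$ be the projection. Pull-backs by $\pi$ are omitted from the notation.

Let $\theta\in H^0(Y,\Omega^1_Y)$. This form is closed, so locally $\theta=df$ with $f$ holomorphic. The
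functions $w+\bar f$ are well defined up to additive constants. Together with holomorphic coordinates on
$Y$, they therefore define a complex structure $J_\theta$ on $X$. Its $(1,0)$-forms are spanned by those
of $Y$ and by $dw+\bar\theta$. The map $\pi$ is a holomorphic fibre bundle for $J_\theta$, and
$$
\omega_\theta:=\omega_Y+\tfrac i2\,(dw+\bar\theta)\wedge(d\bar w+\theta)
$$
is a K\"ahler form for $J_\theta$. As $\theta\to0$, the pair $(J_\theta,\omega_\theta)$ tends to the
product K\"ahler structure $(J_0,\omega)$.

If $Z\subset Y$ is an irreducible analytic subset of dimension $j\ge0$, then
\begin{equation}\label{eq:saturated}
\int_{\pi^{-1}(Z)}\omega_\theta^{\,j+1}=(j+1)A\int_Z\omega_Y^{\,j},
\qquad \mult_x\pi^{-1}(Z)=\mult_{\pi(x)}Z .
\end{equation}
The first equality follows by integration along the fibres. The second follows from local triviality.

\begin{lemma}\label{lem:generic}
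There is a dense subset $\Theta\subset H^0(Y,\Omega^1_Y)$ with the following property. Let
$\theta\in\Theta$, let $V$ be an irreducible analytic subset of $(X,J_\theta)$ of dimension $d\ge1$, and
put $Z=\pi(V)$. Then either $V=\pi^{-1}(Z)$, or $\dim Z=d$ and $\alb(Z)$ is a point.
\end{lemma}

\begin{proof}
For $d\ge1$ and $v\in H_{2d}(X,\mathbb Z)$, consider the function
$$
g_v(\varphi)=\big\langle[dw\wedge\varphi\wedge\omega_Y^{d-1}],v\big\rangle
+\big\langle[\bar\varphi\wedge\varphi\wedge\omega_Y^{d-1}],v\big\rangle,
\qquad\varphi\in H^0(Y,\Omega^1_Y).
$$
It is a complex-valued polynomial on the real vector space $H^0(Y,\Omega^1_Y)$. Its two terms are
homogeneous of degrees one and two. Let $\Theta$ be the complement of the zero sets of those $g_v$ which
do not vanish identically. We have removed countably many sets of measure zero, so $\Theta$ is dense.

Let $\theta\in\Theta$ and let $V$ be as in the statement. The form
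$(dw+\bar\theta)\wedge\theta\wedge\omega_Y^{d-1}$ has type $(d+1,d-1)$ for $J_\theta$, so it vanishes on
the smooth part of $V$. Hence $g_{[V]}(\theta)=0$. By the choice of $\Theta$, the polynomial $g_{[V]}$
vanishes identically, and so does its quadratic term:
\begin{equation}\label{eq:quadratic}
\int_Vi\,\varphi\wedge\bar\varphi\wedge\omega_Y^{d-1}=0\qquad\text{for all }\varphi\in H^0(Y,\Omega^1_Y).
\end{equation}

The set $\pi^{-1}(Z)$ is irreducible of dimension $\dim Z+1$. So if $V\ne\pi^{-1}(Z)$, then $\dim Z=d$,
and $V\to Z$ is generically finite. In that case \eqref{eq:quadratic} gives
$\int_Zi\,\varphi\wedge\bar\varphi\wedge\omega_Y^{d-1}=0$. The integrand is a positive multiple of
$|\varphi|_Z|^2\,\omega_Y^d$, so every holomorphic one-form of $Y$ vanishes on the smooth part of $Z$.
This means that $\alb(Z)$ is a point.
\end{proof}

\subsection{A multiplicity estimate}

The subvarieties $\pi^{-1}(Z)$ are present for every $\theta$. The next lemma bounds their
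multiplicities at arbitrarily many points at once.

\begin{lemma}\label{lem:lelong}
Let $U\subset Y$ be a non-empty open set. There is $\kappa>0$ with the following property. If
$b_1,\dots,b_r>0$ and $\sum_ib_i^m\le\kappa$, then there is a non-empty open set of tuples of distinct
points $(y_1,\dots,y_r)\in U^r$ such that
\begin{equation}\label{eq:lelong}
\int_Z\omega_Y^{\,j}\ge\sum_ib_i^{\,j}\mult_{y_i}Z
\end{equation}
for every irreducible analytic subset $Z\subset Y$ of dimension $j\ge1$.
\end{lemma}

\begin{proof}
Choose a holomorphic chart inside $U$ and a cube $Q$ of side $\lambda$ in this chart. After rescaling the
coordinates, we may assume that $\omega_Y\ge\omega_{st}$ on $Q$. Put $\kappa=(\pi\lambda^2/16)^m$.

Let $\rho_i=\sqrt{b_i/\pi}$, and let $\lambda_i$ be the number of the form $2^{-l}\lambda$ with
$2\rho_i<\lambda_i\le4\rho_i$. Then $\sum_i\lambda_i^{2m}\le\lambda^{2m}$. It follows that $Q$ contains
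dyadic subcubes of sides $\lambda_1,\dots,\lambda_r$ with disjoint interiors. Indeed, place them in order
of decreasing size. At each step the unused part of $Q$ is a union of dyadic cubes of the current size,
and it is non-empty by the volume inequality.

Take $y_i$ close to the centre of the $i$-th subcube. The Euclidean balls $D_i$ of radius $\rho_i$ around
the points $y_i$ are then disjoint and contained in $Q$. Lelong's inequality (see \cite[Section 3.2]{GH})
states that $\int_{Z\cap D_i}\omega_{st}^{\,j}\ge(\pi\rho_i^2)^j\mult_{y_i}Z$. Summing over $i$ gives
\eqref{eq:lelong}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:large} and \ref{thm:uniruled}}

Both theorems follow from the next statement.

\begin{theorem}\label{thm:general}
Let $(Y,\omega_Y)$ be a compact connected K\"ahler manifold of dimension $m$ with $b_1(Y)>0$, and let
$\mu\in(0,\infty]$. Assume one of the following.
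\begin{enumerate}
\item[(a)] The manifold $Y$ has maximal Albanese dimension, and $\mu=\infty$.
\item[(b)] We have $[\omega_Y]=c_1(\mathcal L)$ with $\mathcal L$ ample. There is a non-empty open set
$U\subset Y$ such that $\mathcal L\cdot C\ge\mu\mult_yC$ for every $y\in U$ and every irreducible curve
$C\ni y$ contracted by $\alb$.
\end{enumerate}
Then there is a number $A_0$ such that, for $A\ge A_0$, the union $\bigsqcup_{i=1}^rB^{2m+2}(a_i)$ embeds
symplectically into $X=Y\times T^2(A)$ whenever $\max_ia_i<\mu$ and $\sum_ia_i^{m+1}<\Vol(X)$.
\end{theorem}

\begin{proof}
In case (a), let $U$ be the open set on which $\alb$ is an immersion. In both cases, let $\kappa$ be
given by Lemma~\ref{lem:lelong}. Choose $\gamma\in(0,1)$, requiring when $m\ge2$ that
$$
(m+1)\Vol(Y)\,\gamma^{1/(m-1)}\le\kappa .
$$
Recall that $\Vol(X)=(m+1)A\Vol(Y)$. We can therefore choose $A_0$ so that
$\Vol(X)^{1/(m+1)}\le\gamma A$ for all $A\ge A_0$.

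Let $A\ge A_0$, and let $a_1,\dots,a_r$ be as in the statement. Choose $s\in(0,1)$ so small that the
numbers $c_i=a_i/(1-s)$ still satisfy
\begin{equation}\label{eq:c}
\max_ic_i<\mu,\qquad\sum_ic_i^{m+1}<\Vol(X).
\end{equation}
In particular $c_i<\gamma A<A$ for all $i$.

\smallskip\noindent\emph{Choice of the points.}
If $m\ge2$, put $b_i=c_i(c_i/A)^{1/(m-1)}$. Then
$$
\sum_ib_i^m=\sum_i\frac{c_i^{m+1}}A\Big(\frac{c_i}A\Big)^{1/(m-1)}
\le(m+1)\Vol(Y)\,\gamma^{1/(m-1)}\le\kappa .
$$
Since $c_i<A$, we also have
\begin{equation}\label{eq:b}
A\,b_i^{\,j}\ge c_i^{\,j+1}\qquad\text{for }1\le j\le m-1 .
\end{equation}
Choose $y_1,\dots,y_r\in U$ satisfying \eqref{eq:lelong}. If $m=1$, choose any points of $U$. The fibres
of $\alb$ are nowhere dense because $b_1(Y)>0$, so in both cases we may assume that the points
$\alb(y_i)$ are distinct. Put $x_i=(y_i,0)\in X$.

\smallskip\noindent\emph{Choice of the complex structure.}
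The closed form
$$
\omega'=\omega+\tfrac{1-s}{s}\,(\omega-\omega_\theta)
$$
tends to $\omega$ as $\theta\to0$. Taming is an open condition. We can therefore choose
$\theta\in\Theta$ so small that both $\omega$ and $\omega'$ tame $J_\theta$.

\smallskip\noindent\emph{The numerical condition.}
We claim that \eqref{eq:numerical} holds for $J=J_\theta$ and $\eta=\omega_\theta$. Let $V$ be an
irreducible analytic subset of dimension $d\ge1$. We may assume that $V$ contains one of the points, say
$x_1$. Put $Z=\pi(V)$.

Suppose first that $V=\pi^{-1}(Z)$, and put $j=\dim Z=d-1$. If $j=m$, then $V=X$ and
\eqref{eq:numerical} is the second inequality in \eqref{eq:c}. If $j=0$, then $V$ is the fibre through
$x_1$ and \eqref{eq:numerical} reads $A>c_1$. If $1\le j\le m-1$, then \eqref{eq:saturated},
\eqref{eq:lelong} and \eqref{eq:b} give
$$
\int_V\omega_\theta^{\,d}>A\int_Z\omega_Y^{\,j}\ge\sum_iA\,b_i^{\,j}\mult_{y_i}Z
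\ge\sum_ic_i^{\,d}\mult_{x_i}V .
$$

Suppose now that $V\ne\pi^{-1}(Z)$. By Lemma~\ref{lem:generic}, the set $Z$ has positive dimension and
lies in the fibre $F$ of $\alb$ through $y_1$. In case (a) this is impossible, because $y_1$ is an
isolated point of $F$.

In case (b), the set $V$ contains no $x_i$ other than $x_1$. The form $\theta$ is pulled back from the
Albanese torus, so its local primitives are locally constant on $F$. Hence $\pi^{-1}(F)$, with the
structure induced by $J_\theta$, is the projective variety $F\times E$. On it, $\omega_\theta$ represents
the ample $\mathbb R$-divisor class $H$ which is the sum of the pull-back of $\mathcal L|_F$ and of $A$
times the pull-back of a point of $E$.

Let $C\subset F\times E$ be an irreducible curve through $x_1$. If $C$ is the fibre of $\pi$, then
$H\cdot C=A$. Otherwise $C$ maps with some degree $\nu\ge1$ onto a curve $C'\subset F$, and
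$$
H\cdot C\ge\nu\,\mathcal L\cdot C'\ge\mu\,\nu\mult_{y_1}C'\ge\mu\mult_{x_1}C .
$$
So the Seshadri constant of $H$ at $x_1$ is at least $\min(\mu,A)$. By Kleiman's theorem (see
\cite[Proposition 5.1.9]{Laz}), we get
$$
H^d\cdot V\ge\min(\mu,A)^d\mult_{x_1}V>c_1^{\,d}\mult_{x_1}V .
$$
This proves the claim.

\smallskip\noindent\emph{Conclusion.}
By Corollary~\ref{cor:DP}, the blow-up of $(X,J_\theta)$ at $x_1,\dots,x_r$ carries a K\"ahler form
$\widetilde\eta$ in the class $\Pi^*[\omega_\theta]-\sum_ic_ie_i$. Put
$$
\Omega=(1-s)\,\widetilde\eta+s\,\Pi^*\omega' .
$$
The map $\Pi$ is holomorphic and $\omega'$ tames $J_\theta$, so $\Pi^*\omega'$ is non-negative on complex
lines. Therefore $\Omega$ tames $\widetilde J_\theta$. Since $(1-s)\omega_\theta+s\omega'=\omega$, the
class of $\Omega$ is $\Pi^*[\omega]-\sum_ia_ie_i$. Theorem~\ref{thm:MP} now gives the embedding.
\end{proof}

Theorem~\ref{thm:large} is case (a) of Theorem~\ref{thm:general}.

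\begin{proof}[Proof of Theorem \ref{thm:uniruled}]
Let $\mathcal L$ be the ample line bundle, and let $F=G/P$ be a connected component of a general fibre of
$\alb$. Write $\mathcal L|_F=\sum_jn_j\varpi_j$ in terms of fundamental weights, and put
$\mu=\min_jn_j$. The bundle $\sum_j\varpi_j$ is very ample and $\mathcal L|_F-\mu\sum_j\varpi_j$ is nef.
Hence $\mathcal L\cdot C\ge\mu\mult_yC$ for every curve $C\subset F$ and every $y\in F$. The number $\mu$
is the same for all nearby fibres, so hypothesis (b) holds.

The $G$-translates of a Schubert curve of $\mathcal L$-degree $\mu$ cover $F$. Every rational curve of
$Y$ is contracted by $\alb$, so every rational curve through a general point of $Y$ has degree at least
$\mu$. Thus $\mu$ is the least degree of a covering family of rational curves, and $\ell(Y)=\mu$.
Theorem~\ref{thm:general} now shows that the two inequalities are sufficient.

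Conversely, an embedding of closed balls extends to slightly larger balls, so the volume inequality is
strict. Rational curves of $Y\times E$ project to points of $E$, so $\ell(Y\times E)=\ell(Y)$. The
inequality $\max_ia_i<\ell(Y)$ then follows from \eqref{eq:BCF}.
\end{proof}

\section{Products with irrational tori}\label{sec:irrational}

In this section we prove Theorem~\ref{thm:irrational}. An irrational torus can be approximated, after a
change of basis, by products having one very small and one very large two-dimensional factor.
Theorem~\ref{thm:large} deals with the large factor, and the first subsection deals with the small one.
We end the section with a comparison with earlier results.

\subsection{Packing the product of a ball and a two-torus}

Let $N\ge1$ and $V=B^{2N}(R)$. For $u\in V$, put $p_j=\pi|u_j|^2$, and let $\vartheta_j$ be the
conjugate angles, so that $\omega_{st}=\sum_jdp_j\wedge d\vartheta_j$. Let
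$\Delta=\{p\in\mathbb R^N_{\ge0}:\sum_jp_j\le R\}$. We regard functions on $\Delta$ as functions on $V$.
We need the following special case of the Hamiltonian comparison lemma of \cite[Section 2]{OAI}.

\begin{lemma}[\cite{OAI}]\label{lem:comparison}
Let $P:\Delta\to\mathbb R$ be continuous and concave, with $\int_\Delta P\,dp>0$. Suppose that
$\inf_{\Delta\setminus\tau\Delta}P>0$ for some $\tau\in(0,1)$. Then there are a smooth function $K$ on
$\Delta$ and a map $q:V\to V$, which is the time-one map of a Hamiltonian isotopy preserving $V$, such
that
$$
(K-P)(q(u))<K(u)\qquad\text{for all }u\in V .
$$
\end{lemma}

Let $E(c_1,\dots,c_n)=\{z\in\mathbb C^n:\sum_j\pi|z_j|^2/c_j\le1\}$ denote the closed ellipsoid with
capacities $c_1,\dots,c_n$. Its volume is $c_1\cdots c_n$. The next proposition is a simple variant of
the packing construction in \cite[Section 3]{OAI}. We include the short proof.

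\begin{proposition}\label{prop:handle}
Let $n=N+1$, and let $E_1,\dots,E_r\subset\mathbb C^n$ be closed ellipsoids all of whose capacities are
less than $R$. If $\sum_i\Vol(E_i)<n\delta R^N$, then $\bigsqcup_iE_i$ embeds symplectically into
$\operatorname{int}V\times T^2(\delta)$.
\end{proposition}

\begin{proof}
Write $E_i=E(c_{i1},\dots,c_{in})$. For small $\epsilon>0$, put
$$
h_i(p)=c_{in}\max\Big(1+\epsilon-\sum_{j\le N}\frac{p_j}{c_{ij}},\,0\Big),\qquad h=h_1+\dots+h_r .
$$
The function $h$ is convex and vanishes outside $\tau\Delta$ for some $\tau<1$. We have
$\int_\Delta h\,dp=(1+\epsilon)^n\sum_i\Vol(E_i)/n!$, which is less than $\delta R^N/N!$ for small
$\epsilon$. So Lemma~\ref{lem:comparison} applies to $P=\delta-h$ and gives
$(K+h)(q(u))<K(u)+\delta$. Since $h\ge0$, induction yields
\begin{equation}\label{eq:iterate}
(K+h)(q^l(u))<K(u)+l\delta\qquad\text{for all }l\ge1 .
\end{equation}
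Equip $V\times\mathbb R\times\mathbb R/\mathbb Z$ with coordinates $(u,t,\phi)$ and with the form
$\omega_{st}+dt\wedge d\phi$. Let
$$
W=\{(u,t,\phi):K(u)<t<K(u)+h(u)\}.
$$

We first embed the ellipsoids into $W$. Let $0<\beta<\frac\epsilon2\min_ic_{in}$. There is an
area-preserving embedding $z\mapsto(t(z),\phi(z))$ of $B^2(c_{in})$ into $\mathbb R\times(0,1)$ with
$0<t(z)<\pi|z|^2+\beta$; see \cite[Section 3.1]{Sch}. Choose a smooth function $g_i$ on $\Delta$ with
$0\le g_i-(h_1+\dots+h_{i-1})\le\beta$, and put $G_i=K+g_i$. Consider the map
$$
(p,\vartheta,z)\longmapsto\big(p,\ \vartheta-\phi(z)\nabla G_i(p),\ t(z)+G_i(p),\ \phi(z)\big).
$$
It rotates each $u_j$ by a smoothly varying angle, so it is smooth along the coordinate hyperplanes. It
is injective. It is symplectic because the two additional terms $-dG_i\wedge d\phi$ and
$dG_i\wedge d\phi$ cancel. On $E_i$ we have $\pi|z|^2\le h_i(p)-\epsilon c_{in}$. So the image of $E_i$
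lies in the layer
$$
K+h_1+\dots+h_{i-1}<t<K+h_1+\dots+h_i .
$$
These layers are disjoint subsets of $W$.

It remains to embed $W$ into $\operatorname{int}V\times T^2(\delta)$. Choose a Hamiltonian isotopy
$(q_t)_{0\le t\le\delta}$ of $V$ from the identity to $q^{-1}$ which is stationary near both ends. Extend
it to all $t\in\mathbb R$ by $q_{t+\delta}=q_t\circ q^{-1}$. Let $H_t$ generate it, with the convention
$\iota_{X_{H_t}}\omega_{st}=-dH_t$. The map
$$
\Psi(u,t,\phi)=\big(q_t(u),\ t\bmod\delta,\ \phi+H_t(q_t(u))\big)
$$
is a local symplectomorphism from $V\times\mathbb R\times\mathbb R/\mathbb Z$ to $V\times T^2(\delta)$.
Suppose that two distinct points of $W$ have the same image. After exchanging them if necessary, they are
of the form $(u,t,\phi)$ and $(q^l(u),t+l\delta,\phi')$ with $l\ge1$. Then
$$
K(u)+l\delta<t+l\delta<(K+h)(q^l(u)),
$$
which contradicts \eqref{eq:iterate}. So $\Psi$ is injective on $W$.
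\end{proof}

\subsection{Proof of Theorem \ref{thm:irrational}}

We use the following consequence of Ratner's orbit closure theorem \cite{Rat}, proved by Entov and
Verbitsky.

\begin{theorem}[{\cite[Section 9]{EV}}]\label{thm:Ratner}
Let $k\ge2$, and let $\sigma$ be an irrational linear symplectic form on
$\mathbb R^{2k}/\mathbb Z^{2k}$. The $SL(2k,\mathbb Z)$-orbit of $\sigma$ is dense in the set of linear
symplectic forms $\sigma'$ with $\sigma'^{\,k}=\sigma^k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:irrational}]
Let $T=(\mathbb R^{2k}/\mathbb Z^{2k},\sigma)$, and put $n=m+k$ and $v=\Vol(T)/k!$. Let $E_1,\dots,E_r$
be the ellipsoids, and choose a number $S$ with
$$
\sum_i\Vol(E_i)<S<\Vol(Y\times T).
$$
Let $\mathcal U$ be the set of linear forms $\sigma'$ with $\sigma'^{\,k}=\sigma^k$ for which
$\bigsqcup_iE_i$ embeds into $(Y\times T,\omega_Y+\sigma')$. This set is invariant under
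$SL(2k,\mathbb Z)$. It is also open, by Moser's argument applied on slightly larger ellipsoids. By
Theorem~\ref{thm:Ratner}, it suffices to show that $\mathcal U$ is non-empty.

For $\delta>0$, let $\sigma_\delta$ be a split form, inducing the same orientation as $\sigma$, whose $k$
factors have areas $1,\dots,1,v/\delta,\delta$. Then $\sigma_\delta^k=\sigma^k$, and
$$
(Y\times T,\omega_Y+\sigma_\delta)=M_\delta\times T^2(\delta),\qquad
M_\delta=Y'\times T^2(v/\delta),\qquad Y'=Y\times T^2(1)^{k-2}.
$$
Define $R$ by $n\delta R^{n-1}=S$. Since $n\delta\Vol(M_\delta)=\Vol(Y\times T)$, we have
$R^{n-1}<\Vol(M_\delta)$.

The K\"ahler manifold $Y'$ has maximal Albanese dimension and does not depend on $\delta$. So for small
$\delta$, Theorem~\ref{thm:large} embeds $B^{2n-2}(R)$ into $M_\delta$. Moreover $R\to\infty$ as
$\delta\to0$, so we may assume that $R$ exceeds all the capacities of the $E_i$.
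Proposition~\ref{prop:handle} then gives embeddings
$$
\bigsqcup_iE_i\hookrightarrow B^{2n-2}(R)\times T^2(\delta)\hookrightarrow M_\delta\times T^2(\delta).
$$
Hence $\sigma_\delta\in\mathcal U$.
\end{proof}

\subsection{Comparison with previous results}\label{sec:comparison}

\subsubsection{Tori and hyperk\"ahler manifolds}
Latschev, McDuff and Schlenk \cite{LMS} computed the Gromov width of linear four-tori. Entov and
Verbitsky \cite{EV} proved that ball packings are unobstructed on every K\"ahler manifold which can be
approximated by complex structures not covered by proper subvarieties of positive dimension. The
combination of Theorems~\ref{thm:MP} and~\ref{thm:DP} with a nearby complex structure is taken from these
papers. The use of Ratner's theorem is taken from \cite{EV}.

The criterion of \cite{EV} does not apply to our manifolds in general. Suppose for instance that $Y$ maps
onto a curve of genus at least two. By the theorem of Siu and Beauville, every K\"ahler structure on
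$Y\times T$ then fibres over a curve, so it is covered by divisors. What is added here is the description
of the surviving subvarieties in Lemma~\ref{lem:generic}, and the estimate showing that they do not
obstruct packings.

\subsubsection{Products with a surface}
Polterovich observed that $T^2\times\mathbb R^2$ contains arbitrarily large balls; see
\cite[Section 2]{Guth}. His construction shears the plane along a closed one-form of the torus, and the
structures $J_\theta$ are a complex-analytic counterpart of that shear. For a closed surface $Y$ of
positive genus, explicit lower bounds for the width of $Y\times T^2(A)$ were given by Jiang \cite{Jiang};
see also \cite[Chapter 9]{Sch}. Theorem~\ref{thm:large} gives the exact value for large $A$, in every
dimension. Since balls lift to covering spaces, it also extends Polterovich's observation.

\begin{corollary}\label{cor:plane}
If $Y$ is a compact K\"ahler manifold of maximal Albanese dimension, then
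$w_G(Y\times\mathbb R^2)=\infty$.
\end{corollary}

\subsubsection{The packing theorem of \cite{OAI}}
The preprint \cite{OAI} solves the packing problem for balls in a ball in dimension at least six. It does
so by packing toric fibrations over a surface of positive genus, and each ball has to be smaller than the
toric fibre. Applied to the projection $Y\times T^2\to T^2$, that method is therefore limited to
capacities below $\Vol(Y)^{1/m}$. Theorem~\ref{thm:large} has no such limit, and its proof does not use
\cite{OAI}.

\section{Seshadri constants}\label{sec:Seshadri}

Let $X$ be a projective manifold with an ample line bundle $\mathcal L$, and let $\omega_{\mathcal L}$ be
a K\"ahler form in $c_1(\mathcal L)$. The Seshadri constant at a point $x\in X$ is
$$
\varepsilon(X,\mathcal L,x)=\inf_{C\ni x}\frac{\mathcal L\cdot C}{\mult_xC},
$$
where $C$ runs over the irreducible curves through $x$. It satisfies
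$\varepsilon(X,\mathcal L,x)\le w_G(X,\omega_{\mathcal L})$; see \cite{MP} and
\cite[Theorem 5.1.22]{Laz}. Our results determine the gap in this inequality for the manifolds considered
above.

\begin{corollary}\label{cor:Seshadri}
Let $(Y,\mathcal L)$ be a polarized manifold of dimension $m$ and of maximal Albanese dimension, and let
$E$ be an elliptic curve. Let $\mathcal L_A$ be the exterior product of $\mathcal L$ with a line bundle
of degree $A$ on $E$. For all large $A$ and all $(y,w)\in Y\times E$,
$$
\varepsilon\big(Y\times E,\mathcal L_A,(y,w)\big)=\varepsilon(Y,\mathcal L,y),
\qquad
w_G(Y\times E,\omega_{\mathcal L_A})=\big((m+1)A\,\mathcal L^m\big)^{1/(m+1)} .
$$
In particular, the ratio of the Gromov width to the Seshadri constant tends to infinity with $A$.
\end{corollary}

\begin{proof}
Curves in $Y\times\{w\}$ show that the Seshadri constant of the product is at most
$\varepsilon(Y,\mathcal L,y)$. Projecting curves to $Y$, as in the proof of Theorem~\ref{thm:general},
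shows that it is at least $\min(\varepsilon(Y,\mathcal L,y),A)$. Since
$\varepsilon(Y,\mathcal L,y)\le(\mathcal L^m)^{1/m}$, the first equality holds as soon as
$A\ge(\mathcal L^m)^{1/m}$. The second equality is Theorem~\ref{thm:large}.
\end{proof}

\end{document}
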